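\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\bm{\epsilon}}
\newcommand{\be}{\bm{e}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PDE}{P$\Delta$E}

\begin{document}
\title[Quad-equations on a cuboctahedron: elliptic case]{Quad-equations consistent around a cuboctahedron: elliptic case and general solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joshi and Nakazono obtained the $A_2^{(1)\ast}$-type discrete Painlev\'e equations by a periodic reduction of six quad-equations consistent around a cuboctahedron. We show that their system is a limit of a family of such systems with elliptic coefficients, and we find the general solution of every generic member without imposing a reduction. One member is equivalent, up to four scaling constants, to Sakai's elliptic Painlev\'e equation with all of its parameters. Conversely, every very general homogeneous system that is consistent on the whole lattice belongs to the family. For the original system, we prove that periodicity is automatic for all initial values outside one algebraic curve.
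\end{abstract}

\keywords{Consistency around a cuboctahedron; quad-equation; elliptic Painlev\'e equation; three-leg form; del Pezzo surface}
\maketitle
\allowdisplaybreaks

\section{Introduction}
Let $\ep_1,\ep_2,\ep_3$ be the standard basis of $\bbZ^3$, and put $\be=\ep_1+\ep_2+\ep_3$. We call $|m|=m_1+m_2+m_3$ the level of $m\in\bbZ^3$. This paper concerns partial difference equations ({\PDE}s) for a nowhere vanishing function $u$ on the face-centred cubic lattice $\Omega=\{l\in\bbZ^3 : |l|\in2\bbZ\}$. They are written in terms of the ratios
\begin{equation}\label{eq:ratios}
 r_i(m)=\frac{u(m+\ep_i)}{u(m-\ep_i)}\quad(|m|\text{ odd}),\qquad
 r_i(m)=\frac{u(m+\ep_i-\be)}{u(m-\ep_i+\be)}\quad(|m|\text{ even}).
\end{equation}
Let $[x]$ be the Weierstrass function $\sigma(x)$, or $\sin x$, or $x$, and write $[x\pm y]=[x+y][x-y]$. Our system is
\begin{equation}\label{eq:system}
 r_i=\frac{[a_i^+\pm a_j^-]\,r_j-[a_i^+\pm a_j^+]}{[a_i^-\pm a_j^-]\,r_j-[a_i^-\pm a_j^+]},
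 \qquad (i,j)=(1,2),\,(2,3),\,(3,1),
\end{equation}
imposed at every $m\in\bbZ^3$. The two parities of $|m|$ give six quad-equations for $u$. The coefficients are defined by
\begin{equation}\label{eq:coeff}
 a_i^\pm(m)=a_i(m)\pm\rho(m+\ep_i),\qquad a_i(m)=\al_i+m_i\de+b_{|m|},
\end{equation}
where $\al_1+\al_2+\al_3=0$ and $\rho$ is a function on the four-element group $\bbZ^3/(2\bbZ^3+\bbZ\be)$. The sequence $(b_n)$ satisfies $b_{-1}+b_0+b_1=0$. It is continued in both directions by choosing a sign $s_n$ for every odd $n$ and setting
\begin{equation}\label{eq:signs}
 (b_{n+1},b_{n+2})=
 \begin{cases}
 (b_{n-2}-\de,\ b_{n-1}-\de)&\text{if } s_n=+,\\
 (b_{n-1}-\de,\ b_{n-2}-\de)&\text{if } s_n=-.
 \end{cases}
\end{equation}
There are thus nine parameters: $\al_1,\al_2,b_0,b_1,\de$ and the four values of $\rho$. We call them \emph{generic} if no nontrivial integer combination of them is a zero of $[x]$.

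The starting point of our study is the system of Joshi and Nakazono \cite{JN1}, which has the consistency around a cuboctahedron (CACO) property of \cite{JN0}. We call it the \emph{additive system}. In the present notation it reads
\begin{equation}\label{eq:additive}
 r_i=\frac{(a_i^+-a_j^-)\,r_j-(a_i^+-a_j^+)}{(a_i^--a_j^-)\,r_j-(a_i^--a_j^+)},\qquad
 a_i(m)=\al_i+m_i-\frac{|m|}{3},
\end{equation}
with $a_i^\pm=a_i\pm\rho(m+\ep_i)$ as before. The constants $c,\de_1,\de_2,\de_3$ of \cite{JN1} are given by
\[
 -2\rho(m)=c+(-1)^{m_1+m_2}\de_1+(-1)^{m_2+m_3}\de_2+(-1)^{m_1+m_3}\de_3 .
\]
It is a limit of \eqref{eq:system} for every choice of signs: take $[x]=x$ and $\de=1$, divide the four coefficients by $2b_{|m|}$, and let $b_{-1},b_0,b_1\to\infty$. The main theorem of \cite{JN1} states that the $(1,1,1)$-periodic reduction of \eqref{eq:additive} yields the discrete Painlev\'e equations of type $A_2^{(1)\ast}$. On $\Omega$, that reduction is the condition
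\begin{equation}\label{eq:periodic}
 u(l+2\be)=u(l).
\end{equation}

We show that CACO systems reach the top of Sakai's list \cite{Sakai}, and that no reduction is needed to get there. The equation at the top, in the form due to Noumi, Tsujimoto and Yamada \cite{NTY}, is
\begin{subequations}\label{eq:eP}
\begin{gather}
 \frac{[z_t+\eta_t\pm z_{t-1}]\,[z_t+\eta_{t+1}\pm z_{t+1}]}{[z_t-\eta_t\pm z_{t-1}]\,[z_t-\eta_{t+1}\pm z_{t+1}]}
 =\prod_{\nu=1}^8\frac{[z_t+c_\nu(t)]}{[z_t-c_\nu(t)]},\label{eq:ePa}\\
 \eta_{t+1}=\eta_t-\de,\qquad c_\nu(t)+c_\nu(t+1)=\eta_{t+1},\qquad \sum_{\nu=1}^8c_\nu(t)=2(\eta_t+\eta_{t+1}).\label{eq:ePb}
\end{gather}
\end{subequations}
It is a birational recurrence for $w_t=\wp(z_t)$, $t\in\bbZ$. Here $\wp(x)$ is the Weierstrass function, $1/\sin^2x$ or $1/x^2$ according to the choice of $[x]$, and the surface type is $A_0^{(1)}$, $A_0^{(1)\ast}$ or $A_0^{(1)\ast\ast}$ respectively. (Written additively, the parameters of \cite[Theorem 1]{NTY} are $\kappa_1=-2\eta_0$, $\kappa_2=0$, $\xi_\nu=-c_\nu(0)$, $q=-2\de$. The variables $f,g,\bar f,\bar g$ there are M\"obius transforms of $w_{-1},w_0,w_1,w_2$.)

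As explained in \S\ref{sub:notation}, the three equations at $m$ express $r_1,r_2,r_3$ through a single variable $w(m)\in\bbP^1$. Put $p_t=(t,t,1)$. We call $(w(p_{-1}),w(p_0))\in\bbP^1\times\bbP^1$ the \emph{initial point} of a solution. A \emph{scaling} multiplies $u$ by a nonzero constant on each of the four cosets of $2\bbZ^3$ in $\Omega$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let the parameters be generic and the signs arbitrary.
\begin{enumerate}
\item[(i)] The system \eqref{eq:system} is fully consistent. In particular, it has the CACO and square properties.
\item[(ii)] Every very general point of $\bbP^1\times\bbP^1$ is the initial point of a solution $u:\Omega\to\bbC^\ast$, and this solution is unique up to scaling.
\item[(iii)] If all signs are $-$, then $w_t=w(p_t)$ satisfies Equation \eqref{eq:eP}. For very general initial points, this is a bijection between solutions of \eqref{eq:system} modulo scalings and solutions of \eqref{eq:eP}. The nine parameters are related to $\eta_0,c_1(0),\dots,c_8(0)$ by an invertible linear map.
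\item[(iv)] If all signs are $+$, then the solutions in {\rm(ii)} satisfy \eqref{eq:periodic}.
\end{enumerate}
\end{theorem}

The second theorem is a converse. Its terms are defined in \S\ref{sub:notation} and Definition \ref{def:eight}.

\begin{theorem}\label{thm:converse}
Every fully consistent ratio system whose eight points are very general is gauge equivalent to the system \eqref{eq:system} with $[x]=\sigma(x)$, for some period lattice, some generic parameters and some sequence of signs.
\end{theorem}

The third theorem shows that the reduction in \cite{JN1} loses almost no solutions.

\begin{theorem}\label{thm:additive}
Suppose that in the additive system \eqref{eq:additive} the six numbers $a_i^\pm(m)$ are distinct for every $m$. There is an algebraic curve $\Gamma\subset\bbP^1\times\bbP^1$, possibly reducible, such that every solution $u:\Omega\to\bbC^\ast$ with initial point outside $\Gamma$ satisfies \eqref{eq:periodic} and is determined by that point up to scaling. Every very general point occurs as an initial point. There also exist solutions that do not satisfy \eqref{eq:periodic}.
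\end{theorem}

\subsection{Notation and Definitions}\label{sub:notation}
A statement holds for \emph{very general} points of $\bbP^1\times\bbP^1$ if it holds outside a countable union of algebraic curves. When $i,j,k$ occur together, $\{i,j,k\}=\{1,2,3\}$.

A \emph{ratio system} assigns to every $m\in\bbZ^3$ three M\"obius transformations $R_{m,1},R_{m,2},R_{m,3}$ whose six zeros and poles are distinct. A function $u$ solves it if
\[
 r_i(m)=R_{m,i}(w(m)),\qquad i=1,2,3,
\]
for some $w(m)$. Eliminating $w(m)$ gives equations $r_i=(Ar_j+B)/(Cr_j+D)$ with $ABCD(AD-BC)\neq0$, any two of which imply the third. Conversely, any such triple of equations arises in this way. In the terminology of \cite{JN0}, these are homogeneous quad-equations of type N3 that are consistent around every octahedron. A \emph{gauge transformation} is a substitution $u(l)\mapsto g(l)u(l)$ with $g:\Omega\to\bbC^\ast$.

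A \emph{generic solution} is a solution with values in an extension field of $\bbC$ such that $w(l)$ and $w(l+\ep_1)$ are algebraically independent over $\bbC$ for all $l\in\Omega$. A ratio system is \emph{fully consistent} if it has a generic solution. This is the global form of the CACO property (see Appendix \ref{app:CACO}).

For each choice of $[x]$ we have $[x\pm y]=[x]^2[y]^2(\wp(y)-\wp(x))$, and hence
\begin{equation}\label{eq:Riemann}
 [p\pm y][q\pm x]-[q\pm y][p\pm x]=[p\pm q][y\pm x].
\end{equation}
Define
\[
 \psi(x,y;a)=\frac{[x+a\pm y]}{[x-a\pm y]}=\frac1{\psi(x,y;-a)}.
\]
This is a M\"obius function of $\wp(y)$ when $[2x][2a]\ne0$. By \eqref{eq:Riemann}, the system \eqref{eq:system} with generic parameters is the ratio system
\begin{equation}\label{eq:R}
 r_i(m)=\frac{[a_i^+\pm z(m)]}{[a_i^-\pm z(m)]}=\psi\big(\rho(m+\ep_i),z(m);a_i(m)\big),\qquad w(m)=\wp(z(m)).
\end{equation}
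The zero of $R_{m,i}$ is $\wp(a_i^+)$ and its pole is $\wp(a_i^-)$. Similarly, \eqref{eq:additive} is the ratio system with $R_{m,i}(w)=(w-a_i^+)/(w-a_i^-)$.

\subsection{Background}
Quad-equations consistent around a cube were classified by Adler, Bobenko and Suris \cite{ABS}. Their list is headed by Adler's elliptic equation Q4 \cite{Adler}. A periodic reduction of Q4 leads to an elliptic Painlev\'e equation \cite{RCG} whose symmetry group is a proper subgroup of $W(E_8^{(1)})$ \cite{AHJN}. Atkinson and Yamada \cite{AY} connected quadrirational Yang--Baxter maps with the $E_8^{(1)}$ Painlev\'e systems without a reduction, by working on a lattice defined by a Coxeter group. The description of these Painlev\'e systems by point configurations is due to Sakai \cite{Sakai} and Kajiwara et al.\ \cite{KMNOY}.

Joshi and Nakazono introduced the CACO property in \cite{JN0} and classified quad-equations on a cuboctahedron. They remark there that the property constrains the initial values of the associated {\PDE}s. In \cite{JN1} they treated the additive system and announced a multiplicative analogue of type $A_2^{(1)}$. Theorem \ref{thm:converse} complements their local classification by determining how the coefficients can vary over the lattice. A different notion of consistency on the face-centred cubic lattice, for five-point equations, is due to Kels \cite{Kels}.

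Our main computational tool is the symmetry of the three-leg form of Q4. Both this symmetry and the device of multiplying three-leg forms around a vertex come from \cite{ABS,AS}.

\subsection{Outline of the paper}
In \S\ref{sec:sheets} we cut $\bbZ^3$ into overlapping triangle lattices, solve the system on one of them, and show that there are exactly two ways of passing to the next. The theorems are proved in \S\ref{sec:proofs}, and \S\ref{sec:remarks} contains concluding remarks. The appendices treat the CACO property and the three-leg identity.

\section{Derivation of the discrete integrable systems on a triangle lattice}\label{sec:sheets}
In this section, we first study arbitrary ratio systems and then specialise to \eqref{eq:system}.

\subsection{Decomposition into sheets}\label{sub:sheets}
\begin{lemma}\label{lem:ratios}
Nonzero elements $r_i(m)$ of a field are the ratios \eqref{eq:ratios} of a function $u$ if and only if
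\begin{equation}\label{eq:triangle}
 r_k(m)\,r_j(m+\ep_i)\,r_i(m-\ep_j)=1
\end{equation}
for all $m\in\Omega$ and all six orderings $(i,j,k)$. The function $u$ is unique up to scaling.
\end{lemma}
\begin{proof}
For the ratios of a function, the left side of \eqref{eq:triangle} is
\[
 \frac{u(m-\ep_i-\ep_j)}{u(m+\ep_i+\ep_j)}\cdot\frac{u(m+\ep_i+\ep_j)}{u(m+\ep_i-\ep_j)}\cdot\frac{u(m+\ep_i-\ep_j)}{u(m-\ep_i-\ep_j)}=1.
\]
Conversely, the ratios at odd levels are attached to the edges of four cubic lattices, the cosets of $2\bbZ^3$ in $\Omega$. The faces of these lattices are the squares $m\pm\ep_i\pm\ep_j$ with $m\in\Omega$. The quotient of the relations $(i,j,k)$ and $(j,i,k)$ says that the product around such a square is $1$. So the ratios at odd levels define $u$ up to scaling. Then \eqref{eq:triangle} shows that $u$ has the given ratios at even levels.
\end{proof}

We regard \eqref{eq:triangle} as a relation between the values of $w$ on the triangle $\{m,m+\ep_i,m-\ep_j\}$. We call $w$ a solution if all ratios are finite and nonzero and these relations hold.

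For even $n$, the \emph{sheet} $S_n$ is the union of the levels $n-1,n,n+1$. Every triangle lies in one sheet, and consecutive sheets share an odd level. Each sheet projects bijectively onto the triangle lattice $\bbT=\bbZ^3/\bbZ\be$, in which the neighbours of $m$ are $m\pm\ep_i$. The three levels become the three \emph{colour classes} of $\bbT$, defined by $|m|$ modulo $3$. In $\bbT$, each vertex of a triangle contributes to \eqref{eq:triangle} the ratio whose index is the direction of the opposite side. Therefore \eqref{eq:triangle} holds for all $m\in\bbT$.

The relation on a triangle gives birational maps between the pairs of values on its three sides. We use three consequences of this.
\begin{enumerate}
\item[(a)] A solution on $\bbT$ is determined by its values on one side.
\item[(b)] Suppose that at every vertex the composite of the maps around the six adjacent triangles is the identity. Since the plane is simply connected, there is then a generic solution on $\bbT$. Its values lie in a field $\cK=\bbC(x,y)$, which is generated by the two values on any side.
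\item[(c)] In that case, use the values on one side as coordinates. Every complex solution on $\bbT$ is the value of the generic solution at a point where all $w(m)$ are regular as maps to $\bbP^1$. Indeed, each new ratio is the reciprocal of a product of two ratios that are regular and nonzero there.
\end{enumerate}

Fix a generic solution on $\bbT$ and adjacent vertices $p,q$. Put $\xi=w(p)$, and let $x_0=w(q),x_1,\dots,x_5$ be the values at the neighbours of $p$ in cyclic order. Let $H_p$ and $H_q$ be the classes of the fibres of $\xi$ and $x_0$ on $\bbP^1\times\bbP^1$.

\begin{lemma}\label{lem:hexagon}
There are six points with distinct $\xi$-coordinates such that $x_1,x_3,x_5$ become morphisms to $\bbP^1$ when these points are blown up. If $E_1,\dots,E_6$ are the exceptional classes, the fibre classes of $x_1,x_3,x_5$ are respectively
\[
 H_p+H_q-E_1-E_2,\qquad 3H_p+H_q-E_1-\dots-E_6,\qquad H_p+H_q-E_5-E_6 .
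\]
\end{lemma}
\begin{proof}
The relation on the $s$-th triangle has the form $R(\xi)R'(x_s)R''(x_{s+1})=1$. It gives $x_{s+1}=M_s(\xi)\cdot x_s$, where $M_s$ is a $2\times2$ matrix that is linear in the homogeneous coordinates of $\xi$. This matrix is invertible except at the zero and the pole of $R$. There it has rank one, and its kernel is the pole and the zero of $R'$ respectively.

Three consecutive triangles involve three different $R_{p,k}$. Hence $N=M_2M_1M_0$ has rank one at six distinct values of $\xi$ and is invertible elsewhere. So $x_3=N(\xi)\cdot x_0$ defines a pencil of class $3H_p+H_q$ without fixed components, and it has the six base points $(\xi,\ker N(\xi))$. They are simple because $(3H_p+H_q)^2=6$. We number them in pairs according to the factor $M_0$, $M_1$, $M_2$ that degenerates. The first pair consists of the base points of $x_1$.

Going round $p$ in the other direction gives the same function $x_3$. So the base points of $x_5$ are also among the six. They form the third pair, because opposite triangles involve the same $R_{p,k}$.
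\end{proof}

\begin{definition}\label{def:eight}
Let $(p,q,o)$ be a triangle. Each of its sides lies in one other triangle. The value at the apex of that triangle, as a function of the two values on the side, has two base points, of the forms (zero, pole) and (pole, zero). The relation on $(p,q,o)$ extends each of these uniquely to a triple of values at $p,q,o$. Project the six triples to the coordinates $(w(p),w(q))$, and add the two base points of $w(o)$. This gives the ordered \emph{eight points} of $(p,q,o)$. The eight points of a ratio system on $\bbZ^3$ are those of $(0,\ep_1,-\ep_2)$ in $S_0$.

If eight points lie on a smooth curve of bidegree $(2,2)$, then after M\"obius changes of the coordinates they are $(\wp(\zeta_\nu),\wp(\zeta_\nu+a))$, $\nu=1,\dots,8$, for some period lattice. We call them \emph{very general} if they lie on such a curve and no nontrivial integer combination of $a,\zeta_1,\dots,\zeta_8$ is a period.
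\end{definition}

Let $w,w'$ be generic solutions of two ratio systems, with values in a common field. We say that they \emph{agree} at $m$ if $r_i'(m)/r_i(m)\in\bbC^\ast$ for $i=1,2,3$. Equivalently, after a M\"obius change of $w'(m)$, we have $w'(m)=w(m)$ and each $R'_{m,i}$ has the same zero and the same pole as $R_{m,i}$.

\begin{lemma}\label{lem:rigid}
Suppose that two ratio systems on $\bbT$ have the same eight points for $(p,q,o)$, and that they have generic solutions with the same values at $p$ and $q$. Then these solutions agree everywhere.
\end{lemma}
\begin{proof}
The zeros and poles at $p$ and $q$ are coordinates of the eight points, so the solutions agree there. The relation on $(p,q,o)$ determines one ratio at $o$ up to a constant, so we may take $w'(o)=w(o)$. The remaining zeros and poles at $o$ are the values of $w(o)$ at the points attached to the sides $po$ and $qo$. Hence the solutions agree at $o$.

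It remains to show that agreement passes from a triangle to an adjacent one. In the notation of Lemma \ref{lem:hexagon}, suppose it holds at the vertices carrying $\xi,x_0,x_1$. The relation on $(\xi,x_1,x_2)$ determines one ratio at the new vertex up to a constant. So we may take $x_2$, and hence $M_0$ and $M_1$, to be the same for both systems. The base points of $x_5$ depend only on the zeros and poles at $p$ and $q$. By Lemma \ref{lem:hexagon} they are the points $(\xi,(M_1M_0)^{-1}\ker M_2)$ at the two zeros of $\det M_2$. So the two kernels of $M_2$ are the same for both systems. These kernels are the pole and the zero of a second ratio at the new vertex. Exchanging the roles of $\xi$ and $x_1$ gives the third ratio.
\end{proof}

\subsection{The system \eqref{eq:system} on one sheet}\label{sub:one}
Let the parameters be generic. By \eqref{eq:signs},
\begin{equation}\label{eq:bsum}
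 b_{n-1}+b_n+b_{n+1}=-n\de
\end{equation}
for even $n$. Moreover, $(b_{n-1},b_n,b_{n+1})$ is a permutation of $(b_{-1},b_0,b_1)$ modulo $\bbZ\de$. To study $S_n$, we continue these three values by the rule $b_{\nu+3}=b_\nu-\de$. We use such a continued sequence for the rest of \S\ref{sec:sheets}. Its parameters are again generic, the $a_i^\pm$ are functions on $\bbT$, and \eqref{eq:bsum} holds for all $n$.

For $\theta_1+\theta_2+\theta_3=0$, consider the equation
\begin{equation}\label{eq:leg}
 \psi(y_0,y_1;\theta_1)\,\psi(y_0,y_2;\theta_2)\,\psi(y_0,y_3;\theta_3)=1.
\end{equation}
By Appendix \ref{app:leg}, it is equivalent to the equation obtained from it by any double transposition of $y_0,y_1,y_2,y_3$, provided that all $[2y_s]$ and all factors are finite and nonzero. We speak of \emph{centring} the equation at $y_s$. We apply this at very general values of $w$ on a side, with any choice of the $z(m)$. The excluded cases lie on countably many algebraic curves, so the resulting identities between rational functions hold identically.

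For a vertex $m$ of level $n$, put $A_i=\al_i+m_i\de$ and $h=\de+b_{n+1}-b_{n-1}$, and define
\begin{equation}\label{eq:XYZ}
\begin{aligned}
 X_i&=\psi\big(z(m),z(m+\ep_i);A_i+b_{n-1}\big),& Z_i&=\psi\big(z(m),\rho(m+\ep_i);A_i+b_n\big),\\
 Y_i&=\psi\big(z(m),z(m-\ep_i);A_i+b_{n+1}\big),& Z_0&=\psi\big(z(m),\rho(m);h\big).
\end{aligned}
\end{equation}
The number $h$ depends only on the colour class of $m$, and $[2h]\neq0$.

\begin{lemma}\label{lem:exist}
The system \eqref{eq:system} has a generic solution on $\bbT$. At every vertex, $X_i/Z_i$ and $Y_i/Z_i$ are independent of $i$, and
\begin{equation}\label{eq:star}
 X_iY_jZ_k=1,\qquad X_iY_i=\frac{Z_i}{Z_jZ_k}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:R}, the three factors of \eqref{eq:triangle} contain the same value $\rho(m+\ep_k)$ of $\rho$. So \eqref{eq:triangle} is \eqref{eq:leg} with
\begin{gather*}
 (y_0,y_1,y_2,y_3)=\big(\rho(m+\ep_k),\,z(m),\,z(m+\ep_i),\,z(m-\ep_j)\big),\\
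 (\theta_1,\theta_2,\theta_3)=(A_k+b_n,\ A_j+b_{n+1},\ A_i+b_{n-1}).
\end{gather*}
The $\theta_s$ sum to zero by \eqref{eq:bsum}. Centred at $z(m)$, the relation becomes $X_iY_jZ_k=1$. The product of $X_iY_jZ_k$ over the even orderings equals the product over the odd orderings. Hence five of the six relations around $m$ imply the sixth, and (b) of \S\ref{sub:sheets} applies.

From $X_iY_jZ_k=X_kY_jZ_i$ we get $X_i/Z_i=X_k/Z_k$, and similarly for $Y$. Finally, $X_iY_i=X_iY_jZ_i/Z_j$ gives the second formula.
\end{proof}

\begin{lemma}\label{lem:points}
Let $p$ have level $n$, and put $q=p+\ep_i$, $o=p-\ep_j$. With $A_i$ and $h$ taken at $p$, the eight points of $(p,q,o)$ are $(\wp(\zeta),\wp(\zeta+A_i+b_{n-1}))$ for
\[
 \zeta=a_k^\pm(p),\qquad a_j^\pm(p),\qquad -a_i^\pm(p),\qquad h\pm\rho(p).
\]
The first pair are the base points of $w(o)$. The other pairs are attached to the sides $pq$, $po$, $qo$ in this order.
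\end{lemma}
\begin{proof}
The substitution $(z(p),z(q),z(o))=(\zeta,\ \zeta+A_i+b_{n-1},\ \zeta-A_j-b_{n+1})$ satisfies the relation on $(p,q,o)$ identically in $\zeta$, since the factors given by \eqref{eq:R} cancel in pairs. By \eqref{eq:bsum}, the four pairs of values of $\zeta$ give in turn
\begin{align*}
 (z(p),z(q))&=(a_k^\pm(p),-a_j^\mp(q)),& (z(p),z(q))&=(a_j^\pm(p),-a_k^\mp(q)),\\
 (z(p),z(o))&=(-a_i^\pm(p),a_k^\mp(o)),& (z(q),z(o))&=(a_i^\pm(q),-a_j^\mp(o)).
\end{align*}
As $\wp$ is even, these are the required pairs of zeros and poles.
\end{proof}

\subsection{Passing to the next sheet}
Fix a level $n$, and let $\cC$ be its colour class. The \emph{mirror system} with respect to $\cC$ is the system on $\bbT$ with
\[
 (\tilde b_{n-1},\tilde b_n,\tilde b_{n+1})=(b_{n-1}+h,\ b_n,\ b_{n+1}-h)
\]
and the other parameters unchanged. Taking the mirror twice restores the original system. We have $\tilde b_{n+1}=b_{n-1}-\de$ and $\tilde b_{n+2}=b_{n-2}-\de$. So for odd $n$, the rule \eqref{eq:signs} says that the systems on $S_{n-1}$ and $S_{n+1}$ are equal if $s_n=+$ and are mirrors of each other if $s_n=-$.

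Let $w$ be the generic solution of Lemma \ref{lem:exist}, and let $\cK$ be its field.

\begin{lemma}\label{lem:mirror}
The mirror system has a generic solution $\tilde w$ with field $\cK$ such that $\tilde w=w$ on $\cC$ and $\bbC(\tilde w(p))\ne\bbC(w(p))$ for $p\notin\cC$. At every vertex of $\cC$,
\begin{equation}\label{eq:mirror}
 \tilde X_i=X_iZ_0,\qquad \tilde Y_i=Y_i/Z_0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $p\notin\cC$. Its three neighbours in $\cC$ are $m=p-\varepsilon\ep_i$, $i=1,2,3$, where $\varepsilon=\pm1$ depends only on $p$. Represent one of them at level $n$, and put $\beta=A_i+b_{n-\varepsilon}$ with $A_i$ taken at $m$. Then $\beta$ is the parameter of the edge $mp$ in \eqref{eq:XYZ}, seen from either end. The parameter of this edge in the mirror system is $\beta+\varepsilon h$, which also equals $a_i(p)$.

Define $\tilde w(p)=\wp(\tilde z(p))$ by \eqref{eq:leg} with
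\[
 (y_0,y_1,y_2,y_3)=\big(z(p),z(m),\rho(m),\tilde z(p)\big),\qquad
 (\theta_1,\theta_2,\theta_3)=(\beta,\ -\beta-\varepsilon h,\ \varepsilon h).
\]
Centred at the constant $\rho(m)$, this says that a product of M\"obius functions of $\tilde w(p)$, $w(p)$ and $w(m)$ equals $1$. Hence $\tilde w(p)\in\cK$, and it generates $\cK$ together with either $w(p)$ or $w(m)$.

Centred at $z(p)$, the equation says that $\psi(z(p),\tilde z(p);-\varepsilon h)$ is the value at $p$ of $X_i/Z_i$ (if $\varepsilon=-1$) or of $Y_i/Z_i$ (if $\varepsilon=1$). By Lemma \ref{lem:exist}, $\tilde w(p)$ is therefore independent of the choice of $m$.

Centred at $z(m)$, the equation is \eqref{eq:mirror}. Thus $\tilde X_i\tilde Y_jZ_k=1$ at every vertex of $\cC$. Every triangle has a vertex in $\cC$, so $\tilde w$ is a solution.
\end{proof}

The next lemma shows that there is no third way to continue.

\begin{lemma}\label{lem:two}\leavevmode
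\begin{enumerate}
\item[(i)] For $p\notin\cC$, the values of $w$ at the three neighbours of $p$ in $\cC$ generate $\cK$.
\item[(ii)] Let $w'$ be a generic solution of an arbitrary ratio system on $\bbT$, with values in an extension of $\cK$. If $w'$ agrees with $w$ on $\cC$, then it agrees everywhere with $w$ or everywhere with $\tilde w$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma \ref{lem:hexagon} with $p,q\notin\cC$, so that $x_1,x_3,x_5$ are values on $\cC$. Let $V$ be the blow-up of the points numbered $1,2,5,6$, and put $E=E_1+E_2+E_5+E_6$. No two of these points share a coordinate, because the zeros and poles at $p$, and those at $q$, are distinct.

Apply Lemma \ref{lem:points} with the vertex $m$ carrying $x_1$ as first vertex. It shows that $x_1$ takes the distinct values $\wp(h\pm\rho(m))$ at the points $5$ and $6$. The $(1,1)$-curves through the points $1$ and $2$ are the fibres of $x_1$, so no $(1,1)$-curve contains all four points.

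Under these two conditions $V$ is a del Pezzo surface of degree four \cite[Chapter 8]{Dol}. That is, $-K_V=2H_p+2H_q-E$ is ample. Such a surface has exactly ten classes $D$ with $D^2=0$ and $D\cdot K_V=-2$. We list them with their intersection numbers $d$ with the fibre class of $x_3$, computed on the blow-up of all six points:
\[
\begin{array}{l|c}
 D& d\\ \hline
 H_p,\quad \tilde H_p=2H_p+H_q-E&1\\
 H_p+H_q-E_\mu-E_\nu\quad(\mu<\nu\text{ in }\{1,2,5,6\})&2\\
 H_q,\quad \tilde H_q=H_p+2H_q-E&3
\end{array}
\]
If $f:V\to\bbP^1$ has fibre class $D$, then $d=[\cK:\bbC(f,x_3)]$.

The fibre classes of $x_1$ and $x_5$ have product $2$ and sum $-K_V$. Hence $\pi=(x_1,x_5):V\to\bbP^1\times\bbP^1$ is finite of degree two. Let $\iota$ be its covering involution. Since $\pi_\ast H_q$ has bidegree $(1,1)$, we have $H_q+\iota^\ast H_q=\pi^\ast\pi_\ast H_q=-K_V$, and so $\iota^\ast H_q=\tilde H_p$. If $x_3$ belonged to $\bbC(x_1,x_5)$, it would be fixed by $\iota$. Then $H_q$ and $\tilde H_p$ would have the same $d$, which they do not. This proves (i).

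For (ii), we may assume that $w'=w$ on $\cC$. The field of $w'$ contains $\cK$ by (i). It has degree two over $\bbC(x_1,x_5)$ by Lemma \ref{lem:hexagon}, so it equals $\cK$. Let $V'$ be the four-point blow-up constructed from $w'$. Since $\pi$ is finite, $V$ is the normalisation of $\bbP^1\times\bbP^1$ in $\cK$. Therefore $(x_1,x_5):V'\to\bbP^1\times\bbP^1$ lifts to a birational morphism $V'\to V$. Both surfaces are smooth and have Picard number six, so this is an isomorphism.

It follows that $w'(p)$ is a fibration of $V$ by rational curves, and its class is in the table. As $w'(p)$ and $x_3$ generate $\cK$, the class is $H_p$ or $\tilde H_p$. By symmetry, the class of $w'(q)$ is $H_q$ or $\tilde H_q$. The two classes have product $1$, whereas $H_p\cdot\tilde H_q=\tilde H_p\cdot H_q=2$. So the pair of classes is $(H_p,H_q)$ or $(\tilde H_p,\tilde H_q)$.

This argument applies in particular to $\tilde w$, which has the second pair by Lemma \ref{lem:mirror}. A fibration with connected fibres is determined by its class, and the graph $\bbT\setminus\cC$ is connected. Hence, for one choice of $\hat w\in\{w,\tilde w\}$, we have $\bbC(w'(p))=\bbC(\hat w(p))$ for all $p$.

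Finally, divide the relation for $w'$ on a triangle by the relation for $\hat w$. The factor from the vertex in $\cC$ is constant. The other two factors are functions of two algebraically independent variables, one each, so they are constant too. Every ratio occurs in some triangle, and therefore $w'$ agrees with $\hat w$ everywhere.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:additive}}\label{sec:proofs}
In this section, we join the sheets together. We use the identity
\begin{equation}\label{eq:shift}
 \frac{u(l+2\be)}{u(l)}=\frac{r_1(l+\ep_1)}{r_1(l+\ep_1+\be)},\qquad l\in\Omega,
\end{equation}
which follows from \eqref{eq:ratios}.

\subsection{Proof of Theorem \ref{thm:main}}
(i) Take the generic solution on $S_0$ from Lemma \ref{lem:exist}. Continue it across each odd level $n$, upwards and downwards, by repeating it if $s_n=+$ and by applying Lemma \ref{lem:mirror} if $s_n=-$. The values on shared levels match. We obtain $w:\bbZ^3\to\cK$, and the values on any side generate $\cK$. By Lemma \ref{lem:ratios} the system is fully consistent, and Proposition \ref{prop:CACO} gives the CACO and square properties.

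(ii) Use $w(p_{-1})$ and $w(p_0)$, which are the values on a side in $S_0$, as coordinates for $\cK$. At a very general point $P$ all ratios are regular and nonzero. So $w(P)$ is a complex solution, and Lemma \ref{lem:ratios} gives $u$.

Let $w^\ast$ be any complex solution with initial point $P$. It equals $w(P)$ on $S_0$. Suppose that it does so on some sheet, and let $S$ be an adjacent sheet. Change birationally to the coordinates given by a side in $S$, so that $P$ becomes a point $P_S$. By (c) of \S\ref{sub:sheets}, $w^\ast=w(P^\ast)$ on $S$ for some point $P^\ast$.

By Lemma \ref{lem:two}(i), three values on the shared level define a map $\Phi$ to $(\bbP^1)^3$ that is birational onto its image. Its domain $U$ contains $P^\ast$ and $P_S$, and $\Phi(P^\ast)=\Phi(P_S)$. Now $\Phi$ is injective on a dense open set $U_0\subset U$, and $\Phi(U\setminus U_0)$ lies in a curve. Hence, outside a curve, every point of $U$ is the only point of its fibre. There are countably many sheets, so $P^\ast=P_S$ for very general $P$. By induction $w^\ast=w(P)$ everywhere, and $u$ is unique up to scaling.

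(iii) Let $m=p_t$ and $n=2t+1$. In $\bbT$, the point $p_{t-1}\in S_{n-1}$ is $m+\ep_3$, and $p_{t+1}\in S_{n+1}$ is $m-\ep_3$. Equations \eqref{eq:star} and \eqref{eq:mirror} for the sheet $S_{n-1}$ give
\[
 X_3\tilde Y_3=\frac{Z_3}{Z_0Z_1Z_2}.
\]
In terms of the sequence \eqref{eq:signs}, the parameters of $X_3$, $\tilde Y_3$ and $Z_0$ are $A_3+b_{n-1}$, $A_3+b_{n+1}$ and $h_n=b_{n-2}-b_{n-1}$, where $A_3=\al_3+\de$. So this is Equation \eqref{eq:ePa}, with $\eta_t=A_3+b_{2t}$ and with the $c_\nu(t)$ equal to
\begin{equation}\label{eq:c}
\begin{gathered}
 -a_1(m)\pm\rho(m+\ep_1),\qquad -a_2(m)\pm\rho(m+\ep_2),\\
 a_3(m)\pm\rho(m+\ep_3),\qquad -h_n\pm\rho(m).
\end{gathered}
\end{equation}

We check \eqref{eq:ePb}. By \eqref{eq:signs}, $\eta_{t+1}=\eta_t-\de$. By \eqref{eq:bsum} at $n-1$, the sum of the numbers \eqref{eq:c} is $2(2\eta_t-\de)$. Put $m'=p_{t+1}$. Then \eqref{eq:signs} and \eqref{eq:bsum} at $n+1$ show that each of
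\[
 -a_1(m)-a_2(m'),\quad -a_2(m)-a_1(m'),\quad a_3(m)-h_{n+2},\quad -h_n+a_3(m')
\]
equals $\eta_{t+1}$. In each of these sums, the two terms are accompanied in \eqref{eq:c} by the same value of $\rho$. Matching opposite signs of $\rho$ gives $c_\nu(t)+c_\nu(t+1)=\eta_{t+1}$.

Equation \eqref{eq:eP} is a birational recurrence of second order, so a very general initial point determines exactly one of its solutions. Together with (ii), this gives the bijection.

It remains to recover the nine parameters from $\eta_0$ and the $c_\nu(0)$. The sum of the $c_\nu(0)$ gives $\de$. The half-differences of the pairs in \eqref{eq:c} give $\rho$. The first three half-sums give the $\al_i$ and $b_1$, and then $\eta_0$ gives $b_0$. So the linear map between the two sets of nine numbers is invertible.

(iv) If all signs are $+$, then both $R_{m,i}$ and the solution constructed in (i) are invariant under $m\mapsto m+\be$. Now \eqref{eq:shift} gives \eqref{eq:periodic}.\qed

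\subsection{Proof of Theorem \ref{thm:converse}}
Write the eight points as $(\wp(\zeta_\nu),\wp(\zeta_\nu+a))$. By Lemma \ref{lem:points}, they are the eight points of \eqref{eq:system} if $a=\al_1+b_{-1}$ and the $\zeta_\nu$ are
\begin{gather*}
 \al_3+b_0\pm\rho(\ep_3),\qquad \al_2+b_0\pm\rho(\ep_2),\\
 -\al_1-b_0\mp\rho(\ep_1),\qquad \de+b_1-b_{-1}\pm\rho(0).
\end{gather*}
These nine linear equations have a unique solution. The half-differences give $\rho$, and the first three half-sums give the $\al_i$ and $b_0$. Then $a$ gives $b_{-1}$, hence $b_1$, and the last half-sum gives $\de$. The equations have integer coefficients, so the resulting parameters are generic.

Let $w'$ be a generic solution of the given system. Let $w$ be the generic solution of \eqref{eq:system} on $S_0$ with the same values at $0$ and $\ep_1$. By Lemma \ref{lem:rigid}, $w$ and $w'$ agree on $S_0$. Suppose that they agree on one of the two sheets containing an odd level $n$. By Lemma \ref{lem:two}(ii), we can choose $s_n$ so that the continuation of $w$ agrees with $w'$ on the other sheet.

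By induction we obtain signs for which every $g_i(m)=r_i'(m)/r_i(m)$ is a constant. These constants satisfy \eqref{eq:triangle}, so by Lemma \ref{lem:ratios} they are the ratios of a function $g:\Omega\to\bbC^\ast$. Each quad-equation is the unique M\"obius relation between two nonconstant ratios. Therefore $u\mapsto gu$ transforms \eqref{eq:system} into the given system.\qed

\subsection{Proof of Theorem \ref{thm:additive}}
All sheets of \eqref{eq:additive} carry the same system on $\bbT$. With $a_i=a_i(m)$, put
\[
 \xi_1=w(m)-a_k,\qquad \xi_2=w(m+\ep_i)-a_j+\tfrac13,\qquad \xi_3=w(m-\ep_j)-a_i-\tfrac13 .
\]
The relation \eqref{eq:triangle} is $\prod_s(\xi_s-\rho)/(\xi_s+\rho)=1$, where $\rho=\rho(m+\ep_k)\neq0$. If one $\xi_s$ is infinite, it says that the other two are opposite. For finite values it is $(\xi_1+\xi_2)(\xi_1+\xi_3)=\xi_1^2-\rho^2$. Since $a_1+a_2+a_3=0$, this reads
\begin{equation}\label{eq:addstar}
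 X_iY_j=P_k(w(m)),
\end{equation}
where, in this subsection,
\begin{gather*}
 X_i=w(m)+w(m+\ep_i)+a_i+\tfrac13,\qquad Y_j=w(m)+w(m-\ep_j)+a_j-\tfrac13,\\
 P_k(x)=(x-a_k)^2-\rho(m+\ep_k)^2.
\end{gather*}
As in Lemma \ref{lem:exist}, five of the relations \eqref{eq:addstar} imply the sixth, so there is a generic solution on $\bbT$. Repeating it on all sheets shows that every very general initial point occurs.

Let $P_i$ and its derivative $P_i'$ be evaluated at $w(m)$. By \eqref{eq:addstar}, $\lambda=X_iP_i$ is independent of $i$. Consider the determinant
\[
 \Delta(m)=\det\big(1,\ X_i+P_i',\ P_i+X_iP_i'\big)_{i=1,2,3}.
\]
For the generic solution, $w(m)$ and $\lambda$ are algebraically independent. Substituting $X_i=\lambda/P_i$ makes $\Delta(m)$ a polynomial in $\lambda$ with constant term
\[
 \det\big(1,\ -2a_i,\ a_i^2-\rho(m+\ep_i)^2\big)_{i=1,2,3}.
\]
On a coset of $6\bbZ^3$ this is a polynomial in $m$, whose leading part is a nonzero multiple of the Vandermonde determinant. So in each colour class we can choose a vertex $m$ for which $\Delta(m)$ is a nonzero rational function of the initial point. Let $\Gamma$ be the union, over these three vertices, of the zeros of $\Delta(m)$ and the poles of $w(m)$ and $w(m+\ep_i)$.

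Let $w$ be a complex solution on $\bbT$ with initial point outside $\Gamma$. We claim that a complex solution $w^\ast$ on $\bbT$ that equals $w$ on one colour class equals $w$ everywhere. Take the chosen vertex $m$ whose neighbours $m+\ep_i$ lie in that class. It suffices to show that $w^\ast(m)=w(m)$.

If $w^\ast(m)=\infty$, then $w(m+\ep_i)+w^\ast(m-\ep_j)=a_i+a_j$ for $i\ne j$. Hence $X_i+P_i'=3w(m)+w(m+\ep_i)-a_i+\frac13$ is independent of $i$, which contradicts $\Delta(m)\ne0$. So $w^\ast(m)=w(m)+\theta$ with $\theta$ finite. The quantity $X_i^\ast P_i(w^\ast(m))$ is independent of $i$. This remains true if some $w^\ast(m-\ep_j)$ is infinite, because then $X_i^\ast=X_k^\ast=0$. On the other hand, this quantity equals
\[
 (X_i+\theta)(P_i+P_i'\theta+\theta^2)=\lambda+(P_i+X_iP_i')\theta+(X_i+P_i')\theta^2+\theta^3.
\]
If $\theta\neq0$, the columns of $\Delta(m)$ are linearly dependent. Hence $\theta=0$, and the claim holds.

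Now take a solution on $\bbZ^3$ with initial point outside $\Gamma$. By the claim and induction, its restrictions to all sheets define the same function on $\bbT$. It is therefore determined by its initial point, and \eqref{eq:shift} gives \eqref{eq:periodic}.

For the last assertion, put $Q(m)=\frac12\sum_ia_i(m)^2$, so that $Q(m+\ep_i)-Q(m-\ep_j)=a_i+a_j$. Define
\[
 w(m)=-\kappa-Q(m),\quad\infty,\quad\kappa+Q(m)\qquad\text{for }|m|\equiv0,\ 1,\ 2\pmod 3
\]
respectively. This is a solution on $\bbT$ for all $\kappa\in\bbC$ outside a countable set. Its values on level $1$ do not depend on $\kappa$. So we may use one value of $\kappa$ below level $1$ and a different value above it. By \eqref{eq:shift} with $|l|=-2$, the resulting $u$ does not satisfy \eqref{eq:periodic}.\qed

\section{Concluding remarks}\label{sec:remarks}
The CACO systems studied here are posed on a three-dimensional lattice, but their general solution depends on only six constants. Four are scalings, and the other two are the initial values of a second-order equation. For the additive system, \eqref{eq:addstar} gives $X_1Y_1=P_2P_3/P_1$ along each line in the direction $\ep_1$ of $\bbT$. In the variable $-w/2-a_1/4$, this is the asymmetric $A_2^{(1)\ast}$ equation of \cite{JN1}. Its elliptic counterpart is the second relation in \eqref{eq:star}, and the mirror step of Lemma \ref{lem:mirror} supplies the two further factors of Sakai's equation.

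Theorem \ref{thm:converse} is restricted to ratio systems with very general eight points. We have not classified the special configurations, nor the lattice systems built from the other polynomials of \cite{JN0}. We have also not described all solutions with exceptional initial points.

\appendix
\section{Consistency around a cuboctahedron property}\label{app:CACO}
We recall the definitions of \cite{JN0} in the setting of a ratio system. The cuboctahedron centred at $l\in\Omega$ has six inner vertices $l\pm(\ep_i+\ep_j)$ and six outer vertices $l+\ep_i-\ep_j$. The inner vertices form an octahedron, which carries the three equations at $m=l$. The square face centred at $l\pm\ep_i$ carries the equation between $r_j$ and $r_k$ at that point.

An octahedron is consistent if any two of its three equations imply the third. The cuboctahedron has the \emph{CACO property} if its inner octahedron is consistent and if, given general admissible inner values and one outer value, the six face equations determine the other five outer values without conflict. It has the \emph{square property} if, in addition, the four values on each square $l\pm\ep_j\pm\ep_k$ satisfy a polynomial equation of degree one in each outer value and of positive degree in each inner value. For a system of {\PDE}s, one also requires that the octahedra centred at odd levels be consistent, and that the square equations be compatible with the system.

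\begin{proposition}\label{prop:CACO}
A fully consistent ratio system has the CACO and square properties.
\end{proposition}
\begin{proof}
All octahedra are consistent by the definition of a ratio system. Fix general admissible inner values; they determine $\xi=w(l)$. The outer vertex $l+\ep_i-\ep_j$ lies on the faces centred at $l+\ep_i$ and $l-\ep_j$. To prescribe its value is to prescribe $r_j(l+\ep_i)$ and $r_i(l-\ep_j)$ subject to \eqref{eq:triangle}. A face equation says that its two outer vertices give the same value of $w$ at its centre. So solving the six face equations in turn amounts to applying the map $M_5(\xi)\cdots M_0(\xi)$ from the proof of Lemma \ref{lem:hexagon}. This map is the identity, since in a generic solution it fixes an element that is transcendental over $\bbC(\xi)$.

The values $w(l+\ep_j)$ and $w(l+\ep_k)$ are related by a product of two consecutive matrices $M_s(\xi)$. Write this relation in terms of
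\[
 r_k(l+\ep_j)=\frac{u(l+\ep_j+\ep_k)}{u(l+\ep_j-\ep_k)},\quad
 r_j(l+\ep_k)=\frac{u(l+\ep_j+\ep_k)}{u(l-\ep_j+\ep_k)},\quad
 r_i(l)=\frac{u(l-\ep_j-\ep_k)}{u(l+\ep_j+\ep_k)}.
\]
It has degrees $1,1,2$ in these ratios, and clearing denominators gives the square equation. The square equations follow from the system, and the generic solution satisfies all of them at once.
\end{proof}

\section{The three-leg identity}\label{app:leg}
The following identity expresses the known symmetry of the three-leg form of Q4 \cite{ABS,AS}. We include a proof that covers all three choices of $[x]$. For $\theta_1+\theta_2+\theta_3=0$, put
\[
 F(y_0,y_1,y_2,y_3)=\prod_{s=1}^3[y_0+\theta_s\pm y_s]-\prod_{s=1}^3[y_0-\theta_s\pm y_s],
\]
so that \eqref{eq:leg} is the equation $F=0$.

\begin{lemma}
We have $[2y_1]\,F(y_0,y_1,y_2,y_3)=[2y_0]\,F(y_1,y_0,y_3,y_2)$.
\end{lemma}
\begin{proof}
By continuity we may assume that all arguments are general. As functions of $y_2$, both sides are linear combinations of $[y_2]^2$ and $[y_2]^2\wp(y_2)$. So it suffices to compare them at $y_2=y_0\pm\theta_2$. Reversing the signs of all $\theta_s$ reverses the sign of $F$, and therefore we need only treat $y_2=y_0+\theta_2$. Put $y=y_0-\theta_3$. Then
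\[
 F(y_0,y_1,y_2,y_3)=[2y_0][2\theta_2][y_0-\theta_1\pm y_1][y\pm y_3],
\]
while
\begin{multline*}
 F(y_1,y_0,y_3,y_2)=-[y_0-\theta_1\pm y_1]\\
 \times\big([y_1-\theta_2\pm y][y_1+\theta_2\pm y_3]-[y_1+\theta_2\pm y][y_1-\theta_2\pm y_3]\big).
\end{multline*}
By \eqref{eq:Riemann}, the expression in parentheses is $-[2y_1][2\theta_2][y\pm y_3]$. This proves the identity.
\end{proof}

The other two double transpositions follow by permuting the indices $1,2,3$.

\end{document}
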